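\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CM}{\mathcal{M}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\ER}{\exists\mathbb{R}}

\title{Arrow-Debreu Markets with No Computable Equilibrium,\\ under Linear Utilities and Leontief Production over an Infinite Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known hardness results for markets with explicit rational data concern classes such as PPAD and FIXP, and the problems involved can all be solved in polynomial space. This paper studies the Arrow-Debreu model with dated goods: one finite market is repeated forever, and some firms deliver their output a day late. Markets are complete and there is no uncertainty. We prove the following.
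\begin{enumerate}
\item Given any computable continuous map $F$ of a $d$-dimensional cube to itself, we construct a market with $2d+1$ agents whose equilibrium prices, projected onto $d$ goods, are exactly the fixed points of $F$. It has linear utilities, Leontief production, strictly positive endowments and any prescribed rational discount factor. Hence there is a market with five agents which has equilibria, none of them computable. With three agents, no algorithm approximates an equilibrium price to within $1/3$.
\item The oracles that compute an equilibrium of every such market are exactly those that compute a consistent completion of Peano arithmetic. With at most two agents, there is always an equilibrium that is computable up to any given date.
\item For exchange markets with overlapping generations and Leontief utilities, it is undecidable whether an equilibrium exists.
\end{enumerate}
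\end{abstract}

\section{Introduction}

Arrow and Debreu \cite{AD} obtained market equilibria from a fixed point theorem, and algorithmic game theory has asked ever since its beginnings whether these equilibria can also be found. For markets with finitely many goods the answer is now known in detail. Garg, Mehta, Vazirani and Yazdanbod \cite{GMVY} proved FIXP-hardness for exchange markets under Leontief utilities, and for markets under linear utilities and Leontief production. They also showed that existence of an equilibrium is $\ER$-hard to decide, and gave an efficient algorithm for Leontief exchange with a constant number of agents. All these problems are questions about polynomial inequalities, so they can be solved given enough time.

In the Arrow-Debreu model a good is specified together with its date of delivery, and growth theory and macroeconomics use the model with no last date. The input can still be finite: the same endowments, utilities and firms recur every day, and the future is discounted. We call this a \emph{stationary market}. Under the usual sufficiency conditions it has an equilibrium. This is the dynamic model that one would expect to be easiest. The distant future has little weight, and the method of Negishi \cite{Neg} reduces the problem to a fixed point whose dimension is one less than the number of agents.

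We show that its equilibria cannot be computed. Our main result, Theorem \ref{thm.main}, is that stationary markets under linear utilities and Leontief production realize the fixed point set of \emph{every} computable Brouwer map. Such maps need not have computable fixed points. Consequently there is one finite list of rational numbers, describing five agents and finitely many goods and firms, such that no equilibrium of this market has computable prices even on the first day. The result needs no complexity-theoretic assumption.

The sufficiency conditions matter here. The hard instances of \cite{GMVY} have equilibria because of the way they are built, and are not claimed to satisfy a natural condition. Ours satisfy the classical ones: every agent owns some of every good, every agent desires something, and the technology cannot sustain unbounded growth. Under the same conditions we prove a matching upper bound, so the degree of unsolvability of the problem is determined exactly.

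A common way to solve a dynamic model is to cut it off at a large date $T$. The equilibria of the truncated markets do approach those of the infinite market. However, no algorithm can tell how large $T$ must be, even for constant accuracy and for fixed numbers of agents, goods and firms (Corollary \ref{cor.trunc}).

Two further results complete the picture. With two agents, computable first-day prices always exist. For Leontief exchange markets, whose dynamic form is Samuelson's overlapping generations model \cite{Sam}, the existence question is undecidable.

\subsection{Previous results on computability of market equilibria}

For finite markets, PPAD-hardness was proved for Leontief utilities in \cite{CSVY} and for separable piecewise-linear concave utilities in \cite{CDDT,VY}. Etessami and Yannakakis \cite{EY} introduced FIXP and stressed the difference between nearly satisfying the equilibrium conditions and being near an equilibrium. Our lower bounds concern the latter. FIXP-hardness was obtained for markets with Leontief utilities or production in \cite{GMVY}, and recently for Hylland-Zeckhauser markets in \cite{LTY}. In the other direction, finite exchange markets with piecewise-linear concave utilities and a constant number of goods are solvable in polynomial time \cite{DK}, and $\ER$ is now known to lie in the counting hierarchy \cite{Mei}.

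The closest earlier result is that of Richter and Wong \cite{RW}. Building on the counterexample to the computable Brouwer theorem \cite{Ore,Bai}, they gave a static exchange economy with computable utility functions and no computable equilibrium. There the utility functions are given by programs, and the computation is hidden inside them. In our markets each agent simply wants as much as possible of one good, and the computation is carried out by equilibrium prices.

For dynamic economies, existence with infinitely many goods goes back to Bewley \cite{Bew}, and determinacy with finitely many agents was studied in \cite{KLR}. Boldrin and Montrucchio \cite{BM} showed that optimal growth paths can follow arbitrary smooth dynamics when agents are impatient enough. Chandra and Chandra \cite{CC} proved undecidability of certain social planning problems. Kubler and Schmedders \cite{KS} showed by example that approximate equilibria of dynamic economies can be far from exact ones. To our knowledge, no market with linear utilities and a finitely described polyhedral technology was known to lack computable equilibria.

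\subsection{Technical contributions}

As in \cite{GMVY}, variables are represented by prices. A good in surplus is free, and a good that is being produced sells at cost. With a suitable firm and suitable endowments, this alternative makes tomorrow's price of a good equal to the positive part of a linear function of today's prices. Prices then evolve like a recurrent network, and such networks can simulate machines \cite{SS,KCG}. Forcing gates by optimality is an old idea from the P-completeness of linear programming \cite{DLR}; a recent use of it for undecidability in control is \cite{Lof}. We let all signals shrink geometrically. This keeps the quantities used by the firms small, and makes the construction work for every discount factor.

Simulation alone is not enough, since a path that is computed day by day is computable. The input of the network must be chosen by the market, and must depend on the network's entire future. Budget constraints provide this feedback, because an agent's wealth is a discounted sum of all future prices. The input is the vector $\rho$ of prices of goods $r_1,\dots,r_d$. The network searches forever for evidence that $F_k(\rho)>\rho_k$ or $F_k(\rho)<\rho_k$. When it finds some, it changes the value of a good in an agent's endowment.

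The main difficulty is that \textbf{a network which reads a price also consumes the good}. The amount consumed is uncontrolled, and it disturbs the budget of the agent who buys $r_k$. The evidence may arrive arbitrarily late, so its present value may be far smaller than this disturbance.

We therefore use two agents for each coordinate. Agent $R_k$ buys $r_k$ and suffers the disturbance. Agent $S_k$ buys another good $s_k$ and receives the evidence. The price of $s_k$ enters the wealth of $R_k$, so it can adjust to absorb the disturbance. But it cancels exactly from the budget of $S_k$. That budget then says only that the evidence is zero, however small the evidence might be.

Finally, strictly positive endowments make every agent's wealth depend on every price. We arrange the goods in groups of constant total value, and give each agent a small amount of every group.

\medskip
\noindent\textbf{Organization.} Section \ref{sec.model} defines stationary markets and Section \ref{sec.comp} recalls what we need from computability theory. Section \ref{sec.red} contains the main reduction. Section \ref{sec.upper} proves existence and the upper bound, Section \ref{sec.two} treats two agents, and Section \ref{sec.olg} treats Leontief exchange.

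\medskip
\noindent\textbf{Notation.} We write $[n]=\{1,\dots,n\}$, $x^+=\max\{x,0\}$ and $x^-=(-x)^+$, applied entrywise to vectors and matrices. Bundles are written as formal sums of goods. For a bounded sequence $(h_t)$ and discount factor $\beta$, let $\avg{h}=(1-\beta)\sum_{t\ge0}\beta^th_t$.

\section{The Stationary Arrow-Debreu Market Model}\label{sec.model}

A \emph{stationary market} $\CM$ has a finite set $\CG$ of divisible goods, $n$ agents, finitely many firms and a discount factor $\beta\in(0,1)$. All data are rational. Dates are $t=0,1,2,\dots$.

At every date, agent $i$ receives the endowment $W_i\in\mathbb{Q}_+^{\CG}$. Let $W=\sum_iW_i$. Her utility for a sequence of bundles $x_i=(x_{it})_{t\ge0}$ is linear:
\[ U_i(x_i)=\sum_{t\ge0}\beta^t\,u_i\cdot x_{it},\qquad u_i\in\mathbb{Q}_+^{\CG}. \]
She \emph{desires} good $j$ if $u_i(j)>0$.

\subsection{Leontief production}

Firm $f$ has an input bundle $D_f\in\mathbb{Q}_+^{\CG}$, a single output good $\out(f)$ and a lag $\ell_f\in\{0,1\}$. Running it at level $z_{ft}\ge0$ uses $z_{ft}D_f$ at date $t$ and delivers $z_{ft}$ units of $\out(f)$ at date $t+\ell_f$. This is a special case of von Neumann's activity model \cite{vN}, with same-day production allowed. Returns to scale are constant, so there are no profits to distribute. With $z_{f,-1}=0$, the bundle available for consumption at date $t$ is
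\[ N_t(z)=W+\sum_f z_{f,t-\ell_f}\,\out(f)-\sum_f z_{ft}D_f. \]

\begin{definition}
An \emph{equilibrium} is a nonnegative triple $(p,x,z)$, where the prices $p_t\in\mathbb{R}_+^{\CG}$ satisfy $\sum_t\|p_t\|_1<\infty$, such that:
\begin{itemize}
\item[(E1)] $p_{t+\ell_f}(\out(f))\le p_t\cdot D_f$ for all $f,t$, with equality if $z_{ft}>0$;
\item[(E2)] $x_i$ maximizes $U_i$ among nonnegative sequences costing at most $I_i=\sum_tp_t\cdot W_i$;
\item[(E3)] $\sum_ix_{it}\le N_t(z)$ for all $t$, with equality for every good whose price at date $t$ is positive.
\end{itemize}
\end{definition}

\subsection{Sufficiency conditions}

\begin{definition}
A stationary market is \emph{admissible} if every $W_i$ is strictly positive, every agent desires some good, and there is a strictly positive rational vector $w$ of weights with $w(\out(f))<w\cdot D_f$ for every firm $f$.
\end{definition}

Admissibility can be checked by linear programming. Theorem \ref{thm.exist} shows that it guarantees an equilibrium. For the rest of this section $\CM$ is admissible.

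\begin{lemma}\label{lem.bound}
One can compute a number $B$ that bounds every entry of every nonnegative $(x,z)$ satisfying the inequalities in (E3).
\end{lemma}
\begin{proof}
Choose $\alpha\in(0,1)$ with $w(\out(f))\le\alpha\,w\cdot D_f$ for all $f$. Let $c^\ell_t$ be the total weight of the inputs used at date $t$ by the firms of lag $\ell$. Multiplying (E3) by $w$ gives
\[ w\cdot\sum_ix_{it}+(1-\alpha)c^0_t+c^1_t\le w\cdot W+\alpha c^1_{t-1}. \]
By induction on $t$, the left side is at most $w\cdot W/(1-\alpha)$.
\end{proof}

\begin{lemma}\label{lem.opt}
Given (E3), condition (E2) holds for agent $i$ if and only if there is $\lambda_i>0$ such that
\begin{itemize}
\item[(E2a)] $p_t(j)\ge\lambda_i\beta^tu_i(j)$ for all $j,t$, with equality if $x_{it}(j)>0$;
\item[(E2b)] $\lambda_iU_i(x_i)=I_i$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{lem.bound}, $U_i(x_i)$ is finite. Assume (E2). Desired goods have positive prices, so $I_i>0$. Let $\lambda_i$ be the infimum of $p_t(j)/(\beta^tu_i(j))$ over all dates and desired goods. The supremum of affordable utility is $I_i/\lambda_i$, which gives $\lambda_i>0$ and (E2b). Then $\sum_t(p_t-\lambda_i\beta^tu_i)\cdot x_{it}\le0$ is a sum of nonnegative terms, which gives (E2a). Conversely, (E2a) and (E2b) imply that $x_i$ costs $I_i$ and that no affordable sequence has utility above $I_i/\lambda_i$.
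\end{proof}

In particular, at equilibrium every agent spends all her wealth, and nobody pays for a good that she does not desire. We will also use the following form of Walras' law. It holds for all $\lambda$, summable $p$ and bounded $x,z$, by expanding the right side:
\begin{equation}\label{eq.walras}
\begin{aligned}
\sum_i\big(I_i-\lambda_iU_i(x_i)\big)={}&\sum_{i,t}(p_t-\lambda_i\beta^tu_i)\cdot x_{it}
+\sum_{f,t}z_{ft}\big(p_t\cdot D_f-p_{t+\ell_f}(\out(f))\big)\\
&+\sum_tp_t\cdot\Big(N_t(z)-\sum_ix_{it}\Big).
\end{aligned}
\end{equation}

\section{Computable Fixed Points}\label{sec.comp}

We use the standard notions of computable analysis \cite{Wei}. A real vector or sequence is \emph{computable} if an algorithm approximates any requested coordinate to any requested accuracy. A continuous map on a cube is computable if an algorithm, given $k$, outputs a rational piecewise-linear map within $2^{-k}$ of it everywhere.

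A subset of a cube is \emph{effectively open} if it is the intersection of the cube with the union of a computable list of rational open balls. Its complement is \emph{effectively closed}. In a countable product of intervals, balls are replaced by rational open boxes that constrain finitely many coordinates. If $h$ is computable, then $\{h>0\}$ is effectively open, and a program for this set can be computed from a program for $h$.

An oracle has \emph{PA degree} if it computes a consistent completion of Peano arithmetic. No computable oracle has PA degree. The completions are the paths of a computable binary tree, and each of them computes a path through every infinite computable binary tree \cite{Sco}. The following is standard; see \cite{Wei,BLMP}.

\begin{fact}\label{fact.closed}
Let $E$ be an effectively closed subset of the product of a computable sequence of compact rational intervals.
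\begin{itemize}
\item[(a)] There is an algorithm which, given a program for $E$, halts if and only if $E$ is empty.
\item[(b)] If $E$ is nonempty, every oracle of PA degree computes a point of $E$.
\end{itemize}
\end{fact}

Orevkov \cite{Ore} and Baigger \cite{Bai} gave computable maps of the square with no computable fixed point. Brattka, Le Roux, Miller and Pauly \cite{BLMP} proved that Brouwer's theorem in dimension two is computably equivalent to weak K\H{o}nig's lemma. In particular, an infinite binary tree can be turned computably into a continuous map of the square to itself, so that the tree and any fixed point together compute a path. Applying this to the tree of completions gives the statement we need.

\begin{theorem}[\cite{BLMP}]\label{thm.blmp}
There is a computable continuous map of the square to itself all of whose fixed points have PA degree.
\end{theorem}

\section{Computable Brouwer Maps to Stationary Markets}\label{sec.red}

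Fix a rational $\beta\in(0,1)$, an integer $d\ge1$ and a computable continuous map $F:[2,3]^d\to[2,3]^d$. Extend $F$ to $[0,8]^d$ by first moving the argument to the nearest point of $[2,3]^d$. This adds no fixed points. For $k\in[d]$, the sets
\begin{equation}\label{eq.open}
O_k^+=\{\rho\in[0,8]^d: F_k(\rho)>\rho_k\},\qquad O_k^-=\{\rho\in[0,8]^d: F_k(\rho)<\rho_k\}
\end{equation}
are effectively open. We first build a network that recognizes them, and then a market that runs the network.

\subsection{Preprocessing}

A \emph{network} consists of a finite set $V$ of gates and rational data $A\in\mathbb{Q}^{V\times V}$, $b\in\mathbb{Q}_+^V$ and $C\in\mathbb{Q}_+^{V\times d}$. Its \emph{run} on input $\rho\in\mathbb{R}_+^d$ is
\begin{equation}\label{eq.run}
y_0=0,\qquad y_{t+1}=(Ay_t+b-C\rho)^+.
\end{equation}
The network is \emph{small} if the absolute values of all entries of $A$, $b$ and $C$ add up to at most $1/20$. Runs of a small network stay in $[0,1]^V$.

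\begin{lemma}\label{lem.net}
Given programs for finitely many effectively open sets $O_j\subseteq[0,8]^d$, one can compute a small network with distinct gates $o_j$ such that, for every $\rho\in[0,8]^d$ and every $j$,
\[ \rho\in O_j\iff y_t(o_j)>0\text{ for some }t. \]
\end{lemma}
\begin{proof}
Put $\xi_k=1-\rho_k/8\in[0,1]$. In these coordinates, $O_j$ is the union of a computable list of sets $\{\xi:\|\xi-c\|_1<c_0\}$, where $c_0,c_1,\dots,c_d$ are dyadic numbers in $[0,1)$ and $c=(c_1,\dots,c_d)$.

\emph{A machine.} Take a counter machine \cite{Min} that runs forever and generates all these lists. Store a counter with value $\nu$ as the number $X=2^{-\nu}$. Incrementing is $X\leftarrow X/2$, decrementing a nonzero counter is $X\leftarrow2X$, and $(2X-1)^+$ equals $1$ if the counter is zero and $0$ otherwise. Add registers $c_0,\dots,c_d$ with the operations $X\leftarrow0$, $X\leftarrow X/2$ and $X\leftarrow(X+1)/2$, which suffice to write any dyadic number in $[0,1)$. Whenever the machine generates a ball of $O_j$, it writes the ball into these registers and then passes through a special state $q_j$.

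All registers start at $1$ and stay in $[0,1]$. In state $q$ the vector $X$ of registers is replaced by $L_q(X)$, where $L_q$ is affine and its coordinates are at most $2$ on the unit cube. The next state is $\mathrm{next}(q,\theta_q)$, where $\theta_q=(2X_{j(q)}-1)^+$ is the zero test of a counter $j(q)$.

\emph{One step as a circuit.} Let $\chi_q\in\{0,1\}$ indicate the current state. One step of the machine, together with the outputs, is given by
\begin{align*}
\chi'_{q'}&=\sum_{q:\,\mathrm{next}(q,1)=q'}(\chi_q+\theta_q-1)^+\;+\sum_{q:\,\mathrm{next}(q,0)=q'}(\chi_q-\theta_q)^+,\\
X'_i&=\sum_q\big(L_q(X)_i-2(1-\chi_q)\big)^+,\\
o'_j&=\big(c_0-\|\xi-c\|_1-(1-\chi_{q_j})\big)^+,\qquad \xi'=\xi.
\end{align*}
Starting from $o_j=0$, the value $o_j$ becomes positive at some step if and only if $\rho\in O_j$.

Carry along one more variable $\xi_0=1$, and write all constant terms as multiples of it. Since $|x|=x^++(-x)^+$, one step is computed by a layered circuit in which each node is the positive part of a homogeneous linear form in the previous layer. Nonnegative values pass through a layer unchanged. Identify the last layer with the first, and let $Y_t$ be the vector of all nodes. We obtain
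\[ Y_{t+1}=(A_0Y_t)^+,\qquad Y_0=A_1(\xi_0,\dots,\xi_d)^{\mathsf T}, \]
where $Y_0$ is the initial configuration placed on the first layer, and $A_1$ has entries in $[0,1]$. There are no constant terms, so at most one layer is nonzero at any time. Thus the node $o_j$ of the first layer is positive at some time if and only if $\rho\in O_j$.

\emph{Scaling and starting.} Let $\delta>0$ be rational. The gates are the nodes above, called the main gates, together with new gates $\mathrm{on}$ and $\mathrm{in}_0,\dots,\mathrm{in}_d$. Their rules are
\begin{gather*}
y_{t+1}(\mathrm{on})=\delta,\qquad
y_{t+1}(\mathrm{in}_k)=\big(\delta^2\xi_k-\delta\,y_t(\mathrm{on})\big)^+,\\
y_{t+1}(\mathrm{main})=\big(\delta A_0\,y_t(\mathrm{main})+\delta A_1\,y_t(\mathrm{in})\big)^+ .
\end{gather*}
These have the form (\ref{eq.run}) with $b,C\ge0$. The gate $\mathrm{in}_k$ has value $\delta^2\xi_k$ at time $1$ and value $0$ at all other times. By homogeneity, $y_{t+2}(\mathrm{main})=\delta^{t+3}Y_t$. For small enough $\delta$ the network is small.
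\end{proof}

Apply Lemma \ref{lem.net} to the sets (\ref{eq.open}) and call the output gates $o_k^+$ and $o_k^-$. For the run on input $\rho$, define
\[ \gamma_k(\rho)=\avg{y(o_k^+)}-\avg{y(o_k^-)}\in[-1,1]. \]
The sets $O_k^+$ and $O_k^-$ are disjoint, so at most one of the two terms is nonzero. Hence
\begin{equation}\label{eq.sign}
\operatorname{sign}\gamma_k(\rho)=\operatorname{sign}\big(F_k(\rho)-\rho_k\big)\qquad\text{for all }\rho\in[0,8]^d.
\end{equation}

\subsection{Market construction}

The market $\CM_F$ is given in Table \ref{tab.market}. It has a good $m$, which we call money, two goods for each gate $v\in V$, and five goods for each $k\in[d]$. The \emph{base bundle} contains $2\epsilon$ units of each $\bar a_k$ and $\epsilon$ units of every other good, where
\[ \epsilon=\frac1{4(1+|V|+15d)}\le\frac1{60d}. \]
The firms $P_{r_k}$ and $P_{a_k}$ are written with several units of output. This only rescales their activity levels, which we measure in the units shown.

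\begin{table}[ht]
\caption{The market $\CM_F$. Here $v$ ranges over $V$ and $k$ over $[d]$.}\label{tab.market}
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|ll|}
\hline
\textbf{Goods:} & total endowments per date\\
& $m$: $2|V|+4d$;\quad $v$: $2$;\quad $\bar v$: $1$;\quad $r_k$: $2$;\quad $\bar r_k$: $1$\\
& $s_k$: $\frac14$;\quad $a_k$: $3$;\quad $\bar a_k$: $\frac94$\\
\hline
\textbf{Agents:} & each has utility coefficient $1$ for one good and $0$ for all others\\
& $R_k$ desires $r_k$ and owns the base bundle plus $a_k+\frac34m$\\
& $S_k$ desires $s_k$ and owns the base bundle plus $a_k+\frac12m+\frac14o_k^++\frac14\bar o_k^-$\\
& agent $0$ desires $m$ and owns everything else\\
\hline
\textbf{Lag 0:} & $P_v$: $v+\bar v\to m$\qquad $P_{r_k}$: $r_k+\bar r_k\to8m$\\
& $P_{a_k}$: $a_k+\bar a_k\to3m$\qquad $Q_k$: $a_k+m\to s_k$\\
\hline
\textbf{Lag 1:} & $G_v$: $\beta\Big[\sum_{u\in V}\big(A^-_{vu}\,u+A^+_{vu}\,\bar u\big)+\sum_kC_{vk}\,r_k+\big(1-b_v-\sum_{u\in V}A^+_{vu}\big)m\Big]\to\bar v$\\[4pt]
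\hline
\end{tabular}
\end{center}
\end{table}

\begin{lemma}\label{lem.adm}
The market $\CM_F$ is admissible.
\end{lemma}
\begin{proof}
The $2d$ base bundles together contain at most $1/15$ of a unit of any good, so agent $0$ is left with a positive amount of every good. Give weight $1$ to $m$, $v$ and $s_k$, weight $\beta/2$ to $\bar v$, weight $5$ to $r_k$ and $\bar r_k$, and weight $2$ to $a_k$ and $\bar a_k$. Firm $G_v$ uses at least $19\beta/20$ units of money, so its input outweighs its output. The same is clear for the other firms.
\end{proof}

We write $z_{vt}$ for the level of $G_v$ and $\zeta_{kt}$ for the level of $Q_k$. The firms of lag $1$ together use, at date $t$, the amounts
\[ \kappa_t(u)=\beta\sum_vA^-_{vu}z_{vt},\qquad \bar\kappa_t(u)=\beta\sum_vA^+_{vu}z_{vt},\qquad \eta_{kt}=\beta\sum_vC_{vk}z_{vt} \]
of the goods $u$, $\bar u$ and $r_k$ respectively. Since the network is small,
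\begin{equation}\label{eq.use}
\kappa_t(u)+\bar\kappa_t(u)\le Z/20\quad\text{and}\quad\eta_{kt}\le Z/20,\qquad\text{where }Z=\sup_{v,t}z_{vt}.
\end{equation}

\subsubsection{Prices run the network}

Fix an equilibrium of $\CM_F$. The goods $m$, $r_k$ and $s_k$ are desired, so their prices are always positive. Nobody desires the other goods. When one of them has a positive price, it is therefore used up by the firms.

\begin{lemma}\label{lem.money}
We have $Z<2$. After scaling prices, the \emph{current prices} $q_t=p_t/\beta^t$ satisfy
\[ q_t(m)=1,\qquad q_t(r_k)=\rho_k,\qquad q_t(s_k)=\tau_k \]
for positive numbers $\rho_k,\tau_k$ that do not depend on $t$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem.bound}, $Z$ is finite. Suppose $z_{vt}>0$. Firm $G_v$ uses money and breaks even, so $\bar v$ has a positive price at date $t+1$. Its supply $1+z_{vt}$ is then used up. No firm produces $v$, so $P_v$ runs at level at most $2$. Hence $1+z_{vt}\le2+Z/20$. This gives $Z\le1+Z/20$, so $Z<2$.

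At each date the firms use less than $2|V|+3d$ units of money, since $\zeta_{kt}\le3$. They use at most $1+\eta_{kt}\le1.1$ units of $r_k$, since there is only one unit of $\bar r_k$. They use no $s_k$. So each of these goods is consumed at every date by the one agent who desires it. By (E2a), its price is proportional to $\beta^t$.
\end{proof}

\begin{lemma}\label{lem.gates}
Let $y_t(v)=q_t(v)$. Then $q_t(\bar v)=1-y_t(v)$, and $y$ is the run of the network on input $\rho$.
\end{lemma}
\begin{proof}
If $P_v$ were idle at date $t$, then by (\ref{eq.use}) both $v$ and $\bar v$ would be in surplus. Both would be free, and $P_v$ would violate (E1). So $P_v$ runs and $q_t(v)+q_t(\bar v)=1$.

The input of $G_v$ at date $t$ therefore costs $\beta^{t+1}\big(1-(Ay_t+b-C\rho)_v\big)$, and its output is worth $\beta^{t+1}(1-y_{t+1}(v))$. Condition (E1) for $G_v$ becomes
\begin{equation}\label{eq.gate}
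y_{t+1}(v)\ge(Ay_t+b-C\rho)_v,\quad\text{with equality if }z_{vt}>0.
\end{equation}
Suppose $y_t(v)>0$. Then $v$ is used up, so $P_v$ runs at level $2-\kappa_t(v)>1$. Only $1+z_{v,t-1}$ units of $\bar v$ are available, so $z_{v,t-1}>0$. This is impossible for $t=0$, and for $t\ge1$ it forces equality in (\ref{eq.gate}) at date $t-1$. Together with $y\ge0$, this is (\ref{eq.run}).
\end{proof}

\subsubsection{Budgets force a fixed point}

\begin{lemma}\label{lem.range}
For every $k$ we have $1\le\tau_k\le4$ and $\rho_k\le5$. At every date,
\begin{equation}\label{eq.other}
q_t(\bar r_k)=8-\rho_k,\qquad q_t(a_k)=\tau_k-1,\qquad q_t(\bar a_k)=4-\tau_k.
\end{equation}
The budget equations of $R_k$ and $S_k$ are
\begin{equation}\label{eq.budget}
\rho_k\big(1-\avg{\eta_k}\big)=\tau_k\qquad\text{and}\qquad\tau_k\big(\avg{\zeta_k}-\tfrac34\big)=\tfrac14\gamma_k(\rho).
\end{equation}
\end{lemma}
\begin{proof}
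By (E1), $q_t(\bar r_k)\ge8-\rho_k$. If this price is positive, then $P_{r_k}$ runs and equality holds. So $q_t(\bar r_k)=(8-\rho_k)^+$. Next, $q_t(a_k)\ge\tau_k-1$. If this price is positive, then $Q_k$ runs, because $P_{a_k}$ can use only $9/4$ of the $3$ units of $a_k$. So $q_t(a_k)=\sigma_k$, where $\sigma_k=(\tau_k-1)^+$. In the same way as for $\bar r_k$, we get $q_t(\bar a_k)=(3-\sigma_k)^+$.

The current value of the base bundle is thus the same at all dates:
\[ \Lambda=\epsilon\Big[1+|V|+\sum_k\Big(\max\{\rho_k,8\}+\tau_k+\sigma_k+2(3-\sigma_k)^+\Big)\Big]. \]
If $\rho_k\le8$ and $1\le\tau_k\le4$ for all $k$, each summand is $15$ and $\Lambda=1/4$. In general, let $\mu$ be the largest of the numbers $\rho_k,\tau_k$. Each summand is at most $14+3\mu$, so $\Lambda\le1/4+\mu/20$.

Multiply the budget equations by $1-\beta$. Agent $S_k$ consumes $1/4+\zeta_{kt}$ units of $s_k$, and $R_k$ consumes at least $1-\eta_{kt}\ge0.9$ units of $r_k$. Using Lemma \ref{lem.gates} for the values of $o_k^+$ and $\bar o_k^-$, we get
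\begin{align}
\tau_k\big(\tfrac14+\avg{\zeta_k}\big)&=\Lambda+\sigma_k+\tfrac34+\tfrac14\gamma_k(\rho),\label{eq.S}\\
0.9\,\rho_k&\le\Lambda+\sigma_k+\tfrac34,\label{eq.R}
\end{align}
where the right side of (\ref{eq.R}) is the income of $R_k$.

If $\tau_k<1$, then $Q_k$ would make a loss and is always idle. The left side of (\ref{eq.S}) is then below $1/4$ and the right side is at least $1/2$. So $\tau_k\ge1$ and $\sigma_k=\tau_k-1$.

If $\tau_k>4$, then $P_{a_k}$ is always idle and $\zeta_{kt}=3$. Now (\ref{eq.S}) gives $13\tau_k/4\le\tau_k+1/4+\mu/20$. That is,
\begin{equation}\label{eq.big}
\tau_k>4\ \Longrightarrow\ \tau_k\le\tfrac19+\tfrac{\mu}{45}.
\end{equation}
In all cases $\tau_k\le4+\mu/45$. By (\ref{eq.R}), $0.9\rho_k\le\tau_k+\mu/20\le4+\mu/10$. Hence $\mu\le(40+\mu)/9$, so $\mu\le5$. Now (\ref{eq.big}) rules out $\tau_k>4$.

This proves the bounds, the formulas (\ref{eq.other}), and $\Lambda=1/4$. Since $\bar r_k$ has a positive price, $P_{r_k}$ runs at level $1$ and $R_k$ consumes exactly $1-\eta_{kt}$. Her income is $\tau_k$, which gives the first equation of (\ref{eq.budget}). The second is (\ref{eq.S}).
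\end{proof}

\begin{lemma}\label{lem.MtoF}
At every equilibrium of $\CM_F$, the vector $\rho$ is a fixed point of $F$.
\end{lemma}
\begin{proof}
Fix $k$. If $\tau_k>1$, then $a_k$ is used up at every date, so $\zeta_{kt}\ge3-9/4=3/4$. If $\tau_k<4$, then $\bar a_k$ is used up at every date, so $\zeta_{kt}\le3/4$. By (\ref{eq.budget}) and (\ref{eq.sign}),
\[ \tau_k>1\ \Longrightarrow\ F_k(\rho)\ge\rho_k,\qquad\qquad\tau_k<4\ \Longrightarrow\ F_k(\rho)\le\rho_k. \]
Recall that $2\le F_k(\rho)\le3$. If $\tau_k=1$, then (\ref{eq.budget}) gives $\rho_k\le10/9$, contradicting the second implication. If $\tau_k=4$, then $\rho_k\ge4$, contradicting the first. So both implications apply and $F_k(\rho)=\rho_k$.
\end{proof}

\subsection{Results}

We now prove the converse of Lemma \ref{lem.MtoF} and draw the consequences.

\begin{lemma}\label{lem.FtoM}
If $F(\rho)=\rho$, then $\CM_F$ has an equilibrium with $p_0(m)=1$ and $p_0(r_k)=\rho_k$ for all $k$.
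\end{lemma}
\begin{proof}
Let $y$ be the run on input $\rho$. Consider the system
\[ z_{vt}=\begin{cases}1+\beta\sum_uA_{uv}\,z_{u,t+1}&\text{if }y_{t+1}(v)>0,\\0&\text{otherwise.}\end{cases} \]
Its right side maps $[0,2]^{V\times\mathbb{N}}$ to itself and is a contraction in the supremum norm, so it has a solution there. In the first case the equation reads $z_{vt}=1+\bar\kappa_{t+1}(v)-\kappa_{t+1}(v)$.

Put $\tau_k=\rho_k(1-\avg{\eta_k})$, which lies in $[1.8,3]$. Let the current prices of $m,v,\bar v,r_k,s_k$ be $1,y_t(v),1-y_t(v),\rho_k,\tau_k$, and define the others by (\ref{eq.other}). Set $p_t=\beta^tq_t$. Run $G_v$ at level $z_{vt}$ and $P_v$ at level $1+z_{v,t-1}-\bar\kappa_t(v)>0$. Run $P_{r_k}$, $P_{a_k}$ and $Q_k$ at levels $1$, $9/4$ and $3/4$. Give $R_k$ the remaining $1-\eta_{kt}$ units of $r_k$, give $S_k$ the one unit of $s_k$, and give agent $0$ the remaining money, which is a positive amount.

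All firms of lag $0$ break even, and (\ref{eq.gate}) holds by construction. This is (E1). Every good other than the goods $v$ clears exactly. The amount of $v$ used at date $t$ is $1+z_{v,t-1}-\bar\kappa_t(v)+\kappa_t(v)$. This equals $2$ if $y_t(v)>0$. Otherwise it is at most $1.1$ and $v$ is free. This is (E3).

Condition (E2a) holds with $\lambda_0=1$, $\lambda_{R_k}=\rho_k$ and $\lambda_{S_k}=\tau_k$. The base bundle is worth $1/4$, so (E2b) for $R_k$ and $S_k$ is (\ref{eq.budget}). It holds by the choice of $\tau_k$, and because $\gamma_k(\rho)=0$ by (\ref{eq.sign}). Finally, the right side of (\ref{eq.walras}) is zero, which gives (E2b) for agent $0$.
\end{proof}

Lemmas \ref{lem.adm}, \ref{lem.MtoF} and \ref{lem.FtoM} give the main theorem.

\begin{theorem}\label{thm.main}
Given a rational $\beta\in(0,1)$ and a program for a computable continuous map $F:[2,3]^d\to[2,3]^d$, one can compute an admissible stationary market with $2d+1$ agents, linear utilities, Leontief production and discount factor $\beta$, such that
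\[ \Big\{\Big(\frac{p_0(r_1)}{p_0(m)},\dots,\frac{p_0(r_d)}{p_0(m)}\Big):\ (p,x,z)\text{ is an equilibrium}\Big\}=\{\rho:F(\rho)=\rho\}. \]
\end{theorem}

Taking $d=2$ and the map of Theorem \ref{thm.blmp}, we obtain the following.

\begin{corollary}\label{cor.five}
For every rational $\beta\in(0,1)$ there is an admissible stationary market with five agents and discount factor $\beta$ in which, at every equilibrium, the price vector $p_0$ has PA degree. In particular, $p_0$ is never computable.
\end{corollary}

\begin{corollary}\label{cor.three}
Fix a rational $\beta\in(0,1)$. There is a computable sequence of admissible markets with three agents, differing only in the input bundle of one firm, for which no algorithm performs either of these tasks:
\begin{itemize}
\item[(a)] output a number within $1/3$ of the value of $p_0(r_1)/p_0(m)$ at some equilibrium;
\item[(b)] decide whether this value is the same at all equilibria.
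\end{itemize}
\end{corollary}
\begin{proof}
Let $H^+,H^-\subseteq\mathbb{N}$ be disjoint computably enumerable sets that no computable set separates. Put $h_e=\pm2^{-t}$ if $e$ is enumerated into $H^\pm$ at step $t$, and $h_e=0$ if it is in neither set. These numbers are uniformly computable. Let $F_e(\rho)$ be the point of $[2,3]$ nearest to $\rho+h_e$. Its fixed point set is $\{3\}$ for $e\in H^+$, is $\{2\}$ for $e\in H^-$, and is $[2,3]$ otherwise. Apply Theorem \ref{thm.main} to $F_e$.

Comparing an answer to (a) with $5/2$ would separate $H^+$ from $H^-$. An algorithm for (b) would decide $H^+\cup H^-$, and then both sets would be decidable.

In Lemma \ref{lem.net} we may use one machine for all $e$, with $e$ as the initial value of a counter. Then only one entry of $A_1$, equal to $2^{-e}$, depends on $e$, and the same $\delta$ works for all $e$. So only one firm $G_v$ depends on $e$.
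\end{proof}

\begin{remark}
Take $F$ to be constant. Then Theorem \ref{thm.main} shows that every computable real in $[2,3]$ is the relative price of two goods at all equilibria of some market with three agents. So even a uniquely determined price can be transcendental, and can take longer to compute than any given computable time bound.
\end{remark}

\section{An Equilibrium Exists and is Computable from any PA Degree}\label{sec.upper}

Let $\CM$ be admissible. We follow Negishi's method \cite{Neg}, keeping track of explicit bounds. Let $\Delta$ be the simplex of vectors $\lambda\in\mathbb{R}_+^n$ with $\sum_i\lambda_i=1$. For $\lambda\in\Delta$, let $\CK(\lambda)$ be the set of nonnegative $(p,x,z)$, with $p$ summable, that satisfy (E1), (E2a) and (E3). Define
\[ g_i=\lambda_iU_i(x_i)-I_i. \]
On $\CK(\lambda)$ we have $\sum_ig_i=0$, by (\ref{eq.walras}). Also $p\ne0$, by (E2a), so $g_i<0$ whenever $\lambda_i=0$. By Lemma \ref{lem.opt}, the equilibria are, up to scaling prices, the points of the sets $\CK(\lambda)$ at which $g=0$.

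Let $\CM_T$ be the finite market with dates $0,\dots,T$ only, in which firms of lag $1$ do not operate at date $T$. Define $\CK_T(\lambda)$ in the same way, and pad its points with zeros after date $T$. The preceding remarks also apply to $\CM_T$.

\begin{lemma}\label{lem.K}
One can compute $B$ such that all the sets $\CK(\lambda)$ and $\CK_T(\lambda)$ lie in the box
\[ \Omega=\{(p,x,z)\ge0:\ p_t(j)\le B\beta^t,\ x_{it}(j)\le B,\ z_{ft}\le B\}. \]
Each of these sets is nonempty and convex. The set $\{(\lambda,p,x,z):(p,x,z)\in\CK(\lambda)\}$ is effectively closed, and $g$ is computable on $\Delta\times\Omega$.
\end{lemma}
\begin{proof}
Lemma \ref{lem.bound} bounds $x$ and $z$. For prices, multiply (E3) by $p_s$ and sum over $s\ge t$. Firms running at dates $s\ge t$ break even, and deliveries from date $t-1$ have nonnegative value. Hence
\[ \sum_{s\ge t}p_s\cdot W\le\sum_{s\ge t}\sum_ip_s\cdot x_{is}=\sum_{s\ge t}\beta^s\sum_i\lambda_i\,u_i\cdot x_{is}. \]
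The right side is at most a computable constant times $\beta^t$. Since $W$ is strictly positive, this bounds $p_t$ as claimed.

Given the inequalities in (E1), (E2a) and (E3), identity (\ref{eq.walras}) shows that their equality clauses are together equivalent to $\sum_ig_i=0$. For fixed $\lambda$ this equation is linear, which proves convexity.

The set $\CK_T(\lambda)$ consists of the optimal primal-dual pairs of the finite linear program that maximizes $\sum_i\lambda_iU_i(x_i)$ over feasible $(x,z)$. This program is feasible and bounded, so $\CK_T(\lambda)$ is nonempty.

The box $\Omega$ is compact in the product topology. Inside it, $\CK(\lambda)$ is defined by a computable list of polynomial equations and weak inequalities, each involving $\lambda$ and at most two dates. This proves effective closedness. It also shows that any limit point of points of $\CK_T(\lambda)$, as $T\to\infty$, lies in $\CK(\lambda)$, which is therefore nonempty. Finally, the series defining $g$ converge geometrically on $\Delta\times\Omega$, so $g$ is computable.
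\end{proof}

\begin{theorem}\label{thm.exist}
Every admissible stationary market has an equilibrium, and so do its truncations. An oracle computes an equilibrium of every admissible stationary market if and only if it has PA degree.
\end{theorem}
\begin{proof}
By Lemma \ref{lem.K}, the set $\Gamma(\lambda)$ of values of $g$ on $\CK(\lambda)$ is nonempty and convex, and $\Gamma$ has a compact graph. Apply Kakutani's theorem to
\[ (\lambda,g)\mapsto\Big(\operatorname*{argmin}_{\lambda'\in\Delta}\lambda'\cdot g\Big)\times\Gamma(\lambda) \]
on the product of $\Delta$ and a large cube. At a fixed point, $\lambda_i>0$ implies $g_i=\min_jg_j\le0$, and $\lambda_i=0$ implies $g_i<0$. Since $\sum_ig_i=0$, we get $g=0$. The same argument applies to $\CM_T$.

The normalized equilibria thus form a nonempty effectively closed set. By Fact \ref{fact.closed}(b), every oracle of PA degree computes one. The converse is Corollary \ref{cor.five}.
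\end{proof}

\begin{corollary}\label{cor.trunc}
Consider the markets of Corollary \ref{cor.three}. Call $T$ \emph{sufficient} for $\CM$ if, at every equilibrium of $\CM_T$, the ratio $p_0(r_1)/p_0(m)$ is within $1/4$ of its value at some equilibrium of $\CM$. For each of these markets, all large $T$ are sufficient. No algorithm finds a sufficient $T$ for each of them.
\end{corollary}
\begin{proof}
Normalized equilibria of the markets $\CM_T$ lie in the compact set $\Delta\times\Omega$. As in Lemma \ref{lem.K}, every limit point of them as $T\to\infty$ is an equilibrium of $\CM$. There $p_0(m)>0$, so the ratio is continuous, and the first claim follows.

The equilibria of $\CM_T$ form a nonempty semialgebraic set. By Tarski's decision procedure, we can compute the ratio at one of them to within $1/12$. So a sufficient $T$ would solve task (a) of Corollary \ref{cor.three}.
\end{proof}

\section{Markets with Two Agents}\label{sec.two}

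With two agents, the fixed point of Section \ref{sec.upper} is one-dimensional, and the phenomenon of Corollary \ref{cor.five} disappears. The second step of the next proof is the known argument that effectively closed convex sets in finite dimension contain computable points \cite{LZ}.

\begin{theorem}\label{thm.two}
Let $\CM$ be an admissible stationary market with at most two agents. For every $T$, there is an equilibrium of $\CM$ whose prices, allocations and activity levels at dates $0,\dots,T$ are computable.
\end{theorem}
\begin{proof}
We first find a computable $\lambda^*$ such that $g$ vanishes somewhere on $\CK(\lambda^*)$. With one agent this is immediate. With two, identify $\lambda$ with $\lambda_1\in[0,1]$. The values of $g_1$ on $\CK(\lambda)$ form a nonempty compact interval. It is negative at $\lambda=0$, and positive at $\lambda=1$ because $g_1=-g_2$.

If the interval contains $0$ for some rational $\lambda$, take that $\lambda$. Otherwise, for each rational $\lambda$ exactly one of the sets $\CK(\lambda)\cap\{g_1\le0\}$ and $\CK(\lambda)\cap\{g_1\ge0\}$ is empty, and Fact \ref{fact.closed}(a) lets us find out which. Bisection then converges to a computable $\lambda^*$. By compactness, $g_1$ takes both a nonpositive and a nonnegative value on $\CK(\lambda^*)$. By convexity it takes the value $0$.

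The set $E=\CK(\lambda^*)\cap\{g=0\}$ is nonempty, convex and effectively closed, and consists of equilibria. Its projection onto any coordinate is an interval. If the interval has positive length, it contains a rational number. If it is a single point, that point is computable by Fact \ref{fact.closed}(a). In either case we can fix the coordinate at a computable value, and the remaining set is again nonempty, convex and effectively closed. Repeat this for the finitely many coordinates up to date $T$.
\end{proof}

The case distinctions in this proof are not effective. The theorem asserts that a computable solution exists for each market, and does not give one algorithm for all markets.

\section{Checking Existence of Equilibrium under Leontief Utilities}\label{sec.olg}

We now drop both production and the sufficiency conditions. A \emph{stationary overlapping generations market} has finitely many goods and finitely many types of agents. For every $t\ge0$, one agent of each type is born at date $t$. She owns a bundle of goods dated $t$ and $t+1$, and has a Leontief utility function over such goods. Both depend only on her type. There are also finitely many initial agents, who own and consume only goods dated $0$.

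We say that an agent \emph{wants} the nonzero bundle $h$ if her utility for $x$ is $\max\{\alpha:\alpha h\le x\}$. An equilibrium consists of nonnegative prices and optimal affordable bundles such that no dated good is over-demanded, and every dated good with a positive price clears. Prices need not be summable. At equilibrium, each wanted bundle has positive cost, and an agent's utility is her income divided by that cost.

Include a type that owns one unit of $m$ at birth and wants this same good. It makes $p_t(m)$ positive, and consumes exactly the money that it brings. We use two gadgets, shown in Table \ref{tab.gad}. The first is the closed submarket of \cite{GMVY} for linear relations.

\begin{table}[ht]
\caption{Two gadgets. Here $h,h'$ are nonnegative bundles, and the good $e$ is used nowhere else.}\label{tab.gad}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|ll|}
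\hline
$p\cdot h=p\cdot h'$: & one agent owns $h+e$ and wants $h'+e$\\
& one agent owns $h'+e$ and wants $h+e$\\
\hline
$p(v)\,p(v')=0$: & one agent owns $v+m$ and wants $v+v'+m$\\
& one agent owns $v'$ and wants $v'+m$\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{lemma}\label{lem.gad}
Consider a market made of the money agents and these gadgets, where the three goods in each gadget of the second kind have the same date. Every equilibrium satisfies all the relations. Conversely, nonnegative prices that satisfy all the relations and have $p_t(m)>0$ extend to an equilibrium.
\end{lemma}
\begin{proof}
In the first gadget, the two utilities are $\alpha$ and $1/\alpha$, where $\alpha=p\cdot(h+e)/p\cdot(h'+e)$. There are two units of $e$, so $\alpha+1/\alpha\le2$ and $\alpha=1$. The relation follows, and the two agents together consume at least what they bring.

In the second gadget, let $y=p(v)/p(m)$ and $y'=p(v')/p(m)$. The two utilities add up to
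\[ \frac{y+1}{y+y'+1}+\frac{y'}{y'+1}=1+\frac{yy'}{(y'+1)(y+y'+1)}. \]
The agents bring one unit of money and consume at least this much of it. No part of the market consumes less money than it brings, so $yy'=0$.

Conversely, give every good $e$ price $1$, and let every agent take the smallest optimal bundle. The first gadget consumes exactly what it brings. The second consumes exactly one unit each of $v'$ and $m$, and at most one unit of $v$. It leaves some $v$ only if $y'>0$, in which case $v$ is free.
\end{proof}

\begin{theorem}\label{thm.olg}
Given a program for an effectively closed set $E\subseteq[0,8]^d$, one can compute a stationary overlapping generations exchange market with Leontief utilities in which the equilibrium values of $\big(p_0(r_k)/p_0(m)\big)_{k\in[d]}$ form exactly the set $E$. Hence it is undecidable whether such a market has an equilibrium.
\end{theorem}
\begin{proof}
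Apply Lemma \ref{lem.net} to the complement of $E$, and let $o$ be the output gate. Use goods $m,r_k,\bar r_k$, and goods $v,v'$ for each gate $v$. For every $t\ge0$, let agents born at date $t$ impose the relations
\begin{gather*}
p_{t+1}(m)=p_t(m),\qquad p_{t+1}(r_k)=p_t(r_k),\qquad p_t(r_k)+p_t(\bar r_k)=8p_t(m),\\
p_{t+1}(v)-p_{t+1}(v')=\sum_uA_{vu}\,p_t(u)+b_v\,p_t(m)-\sum_kC_{vk}\,p_t(r_k),\\
p_t(v)\,p_t(v')=0,\qquad p_t(o)=0.
\end{gather*}
Negative terms are moved to the other side to fit the first gadget. Let the initial agents impose $p_0(v)=0$ for every gate $v$.

Normalize $p_0(m)=1$ and put $\rho_k=p_0(r_k)$. The relations force $\rho\in[0,8]^d$. They also force $(p_t(v))$ to be the run on input $\rho$, with an output that is always zero. So $\rho\in E$. Conversely, for $\rho\in E$ they are satisfied by that run, with $p_0(v')=0$ and $p_{t+1}(v')=(Ay_t+b-C\rho)_v^-$. The first claim now follows from Lemma \ref{lem.gad}.

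For the second, let $E$ be empty if a given Turing machine halts, and the whole cube otherwise. A program for $E$ can be computed from the machine.
\end{proof}

\section{Discussion}

What happens with three or four agents? Corollary \ref{cor.three} rules out a general algorithm for three agents, but we do not know whether each such market has computable first-day equilibrium prices. Our construction spends two agents on each coordinate, and the second is there only to absorb the goods consumed by the network.

Our results are worst-case results. The reduction relies on an exact cancellation in the budget of $S_k$, and we make no claim about randomly perturbed markets. Some degeneracy is unavoidable: an isolated point of an effectively closed set is computable, so no equilibrium price vector of the market of Corollary \ref{cor.five} is locally unique. It would be interesting to know whether the same results hold for familiar strictly concave utilities, such as logarithmic ones.

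Finally, the markets of Theorem \ref{thm.olg} are not designed to satisfy any sufficiency condition. Taking $E$ to be the fixed point set of the map in Theorem \ref{thm.blmp} gives a Leontief exchange market that has equilibria but no computable one. We leave open whether this can be achieved under conditions that guarantee existence, as Theorem \ref{thm.main} does for markets with production.

\end{document}
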